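\documentclass[10pt]{llncs}
\usepackage{a4wide}
\usepackage{cite}
\usepackage{amsmath, amsfonts, amssymb}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Universal Graphs and the Hairy Ball Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A hairy ball is a finite complete graph with at most one finite path
attached to each vertex. Cherlin's Hairy Ball Problem asks whether the
countable graphs that omit a given hairy ball as a subgraph have a
universal member, and more precisely whether the associated algebraic
closure operation is locally finite. We show that the answer is yes for
every hairy ball, so that there is an $\omega$-categorical universal
graph. The same holds if we forbid finitely many hairy balls as subgraphs
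and finitely many connected graphs under homomorphisms. It follows that a
2-connected graph with at most one path attached to each vertex admits a
universal graph if and only if its 2-connected part is complete.
\end{abstract}

\section{Introduction}
\label{sect:intro}
Let $\cC$ be a finite set of finite connected graphs. A graph is
\emph{$\cC$-free} if none of its subgraphs, induced or not, is isomorphic
to a member of $\cC$. A countable $\cC$-free graph is \emph{universal} if
it contains every countable $\cC$-free graph as an induced subgraph, and
\emph{weakly universal} if it contains every such graph as a subgraph.
For $\cC=\emptyset$ a universal graph was constructed by
Rado~\cite{Rado}. The question which sets $\cC$ admit one has been studied
since; we refer to Cherlin's survey~\cite{Cherlin}.

Much of this work concerns a single forbidden graph. Universal graphs
exist if the forbidden graph is complete~\cite{Henson}, a
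path~\cite{KMP}, or the bow-tie~\cite{Komjath}; further examples are given
in~\cite{CSS,CherlinTallgren}. Such cases are rare. Among 2-connected
graphs only the complete ones qualify~\cite{FK}, and among trees only
paths and paths with one further edge
attached~\cite{CherlinShelahTree,CherlinTallgren}. Cherlin and Shelah
conjectured that every example is a chain of complete blocks with at most
one path attached to each vertex~\cite{CherlinShelahBlock}.

\paragraph{Hairy balls.}
The first graphs of this shape are those where the chain has one block.
A \emph{hairy ball} with \emph{hair lengths} $\ell_1,\dots,\ell_n\geq 0$
consists of $n\geq1$ disjoint paths with $\ell_1,\dots,\ell_n$ edges, the
\emph{hairs}, and of all edges between their first vertices. These $n$
vertices form the \emph{ball}. Complete graphs and paths are the two
extreme cases. Among the twelve open problems in~\cite{Cherlin}, Cherlin
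singles out the following one.

\medskip
\noindent\textbf{Hairy Ball Problem.}
Let $H$ be a hairy ball. Is there a universal $H$-free graph? More
precisely, is algebraic closure locally finite in existentially complete
$H$-free graphs?
\medskip

The terms in the second question are defined in Section~\ref{sect:defs}.
The difficulty can be seen from an example. Let $H$ be the triangle with a
pendant edge at each vertex, and let $G$ be the union of the triangles
$\{x_i,x_{i+1},y_i\}$ for $i\in\mathbb Z$. Then $G$ is $H$-free. We may
attach any number of new paths to $x_i$, but a new edge at $y_i$ creates a
copy of $H$; we say that $y_i$ is \emph{obstructed}. An infinite path of
obstructed vertices could give a single vertex an infinite algebraic
closure. In $G$ there is no such path. In general one would like to use
the path itself as the missing hair, but it may run through the ball and
through the other hairs.

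\paragraph{Finitely many facts.}
One step of our proof resembles an idea of Bodirsky and Dalmau~\cite{BD}. Their canonical
Datalog program for an $\omega$-categorical template treats a part of a
structure only through the facts that this part imposes on a bounded
interface. There are finitely many such facts, and this finiteness,
together with K\"onig's lemma, replaces finiteness of the domain. They
obtain templates from the theorem of Cherlin, Shelah, and Shi~\cite{CSS}
on forbidden \emph{homomorphisms}.

We deal with forbidden \emph{subgraphs}. The facts are now of the
form `a path of length $j$ leads from $a$ to $b$ through this part'. Since
hairs are disjoint, a fact with few witnesses cannot be used freely. We
therefore enlarge the interface until every relevant fact has infinitely
many disjoint witnesses. By K\"onig's lemma this process stops, unless
there is an infinite path of obstructed vertices. Most of the work goes
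into excluding such a path.

\paragraph{Results.}
We solve the Hairy Ball Problem positively, for all sizes of the ball and
all hair lengths. In fact we prove the following.

\begin{theorem}\label{thm:main}
Let $\cH$ be a finite set of hairy balls and let $\cN$ be a finite set of
finite connected graphs, all with at least one edge. Consider the class of
countable $\cH$-free graphs that admit no homomorphism from a member of
$\cN$. This class contains an $\omega$-categorical graph that has every
member of the class as an induced subgraph.
\end{theorem}

Theorem~\ref{thm:main} contains the existence theorems for a forbidden
complete graph~\cite{Henson}, for a forbidden path~\cite{KMP}, and for
forbidden graph homomorphisms~\cite{CSS}. What is new is the treatment of
$\cH$. That forbidden homomorphisms are harmless goes back to~\cite{CSS}.

Section~\ref{sect:free} introduces free and obstructed vertices. In
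Section~\ref{sect:rays} we show that obstructed vertices cannot form an
infinite path. The argument uses Menger's theorem and two devices from
graph minor theory, the uncrossing of separations~\cite{RS} and nested
separations that are linked by disjoint paths~\cite{Thomas}.
Section~\ref{sect:universal} proves Theorem~\ref{thm:main}. There we also
determine which 2-connected graphs with at most one path attached to each
vertex admit a universal graph.

\section{Definitions and basic facts}
\label{sect:defs}

\subsection{Graphs and paths}
Graphs are simple, undirected, and finite or countably infinite. We write
$V$ for the vertex set of the graph $G$ under consideration, $G[X]$ for
the subgraph induced by $X$, and $G-X$ for $G[V\setminus X]$. A
\emph{clique} is a set of pairwise adjacent vertices. A \emph{neighbour}
of a set $X$ is a vertex outside $X$ that is adjacent to a vertex of $X$.

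A \emph{path} is finite, has no repeated vertex, and has a first and a
last vertex. Its \emph{length} is its number of edges, and may be $0$.
Disjoint always means vertex-disjoint. A \emph{ray} is a one-way infinite
path, and its subrays are its \emph{tails}. We often identify paths and
rays with their vertex sets. An \emph{$X$--$Y$ path} meets $X$ exactly in
its first vertex and $Y$ exactly in its last vertex. We use Menger's
theorem in the following form, which is also valid for infinite graphs
(see~\cite[Section 8.4]{Diestel}).

\begin{theorem}[Menger]\label{thm:menger}
Let $X,Y\subseteq V$ and $k\in\mathbb N$. Then $G$ has $k$ disjoint
$X$--$Y$ paths, or some set of fewer than $k$ vertices meets every
$X$--$Y$ path.
\end{theorem}

\subsection{Separations}
A \emph{separation} of $G$ is a pair $(A,B)$ such that $A\cup B=V$, the
set $A\cap B$ is finite, and no edge joins $A\setminus B$ to
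$B\setminus A$. The set $A\cap B$ is the \emph{separator}, and its size is
the \emph{order} of the separation. We constantly use two properties:
every clique is contained in $A$ or in $B$, and every path that meets both
$A$ and $B$ meets the separator.

We say that $(A',B')$ is \emph{above} $(A,B)$ if $A\subseteq A'$ and
$B'\subseteq B$. For any two separations $(A,B)$ and $(A',B')$, the pair
$(A\cup A',B\cap B')$ is a separation above both.

\begin{lemma}\label{lem:push}
Let $(A,B)$ be a separation with separator $T$, let $E\subseteq B$, and
let $S\subseteq B$ be a finite set that meets every $T$--$E$ path in
$G[B]$. Then there is a separation $(A',B')$ above $(A,B)$ with separator
$S$ and $E\subseteq B'$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of vertices that are reachable from $T\setminus S$ in
$G[B\setminus S]$. Then $Y\cap E=\emptyset$. Put $A':=A\cup Y\cup S$ and
$B':=B\setminus Y$. As $T\subseteq Y\cup S$, we have $A'\cap B'=S$. The
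complement of $B'$ is $(A\setminus B)\cup Y$, and this set and all its
neighbours lie in $A'$.
\qed \end{proof}

\subsection{Existentially complete graphs}
A formula is \emph{existential} if it consists of existential quantifiers
followed by a quantifier-free formula. A $\cC$-free graph $\Gamma$ is
\emph{existentially complete} if every existential sentence with
parameters from $\Gamma$ that holds in a $\cC$-free graph containing
$\Gamma$ as an induced subgraph already holds in $\Gamma$. Every
$\cC$-free graph is an induced subgraph of an existentially complete one.

The \emph{algebraic closure} $\acl(X)$ of a set $X$ in $\Gamma$ is the
union of all finite sets of vertices that are defined by existential
formulas with parameters from $X$. It is \emph{locally finite} if
$\acl(X)$ is finite for every finite $X$. A countably infinite graph is
\emph{$\omega$-categorical} if it is, up to isomorphism, the only
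countable model of its first-order theory.

\section{State of the art for forbidden subgraphs}
\label{sect:known}
We state the known results that we use, and show that the restriction to
one path per vertex cannot be dropped. The general existence criterion is
contained in Theorems 1 and 3 of~\cite{CSS}.

\begin{theorem}[Cherlin, Shelah, and Shi]\label{thm:css}
Let $\cC$ be a finite set of finite connected graphs, each with at least
one edge. If algebraic closure is locally finite in every existentially
complete $\cC$-free graph, then there is an $\omega$-categorical universal
$\cC$-free graph.
\end{theorem}

The next theorem is needed only for Corollary~\ref{cor:class}. Its first
part is due to F\"uredi and Komj\'ath~\cite{FK}. Its second part is the
simplest case of the pruning lemma of Cherlin and
Shelah~\cite{CherlinShelahTree,CherlinShelahBlock}.

\begin{theorem}\label{thm:negative}
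Let $C$ be a finite connected graph with at least three vertices such that
there is a weakly universal $C$-free graph.
\begin{enumerate}
\item If $C$ is 2-connected, then $C$ is complete.
\item If $C'$ is obtained from $C$ by deleting all vertices of degree one,
then there is a weakly universal $C'$-free graph.
\end{enumerate}
\end{theorem}

\begin{example}
Let $C$ be a triangle with two pendant edges at the same vertex. A
standard argument shows that there is no weakly universal $C$-free graph.
A graph is $C$-free if and only if all vertices in triangles have degree
at most three. Take a connected infinite cubic graph and replace each
vertex by a triangle, so that the graph stays cubic. The result is
$C$-free, and any copy of it in a $C$-free graph is an entire component.
There are uncountably many such graphs up to isomorphism, whereas a
countable graph has only countably many components.
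\qed \end{example}

\section{Free vertices and obstructions}
\label{sect:free}
Fix $\cH$ and $\cN$ as in Theorem~\ref{thm:main}, and call the graphs in
the class described there \emph{admissible}. They are the $\cC$-free
graphs, where $\cC$ consists of $\cH$ and the homomorphic images of the
members of $\cN$. Up to isomorphism $\cC$ is a finite set of connected
graphs, and existential completeness will refer to this set. Fix an
integer $L\geq 1$ such that every member of $\cH$ has at most $L$
vertices.

\subsection{Free vertices}

\begin{definition}
A vertex $v$ of a graph $G$ is \emph{free} if for every finite set
$Z\subseteq V\setminus\{v\}$ some path of length $L$ starts at $v$ and
avoids $Z$. The set of free vertices is denoted by $F$. A path is
\emph{safe} if it has length at least $L$ or ends in $F$.
\end{definition}

A safe path can serve as a hair of any of the lengths that occur in $\cH$.

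\begin{lemma}\label{lem:complete}
Let $H\in\cH$ have hair lengths $\ell_1,\dots,\ell_n$. Let
$P_1,\dots,P_n$ be disjoint paths in $G$ whose first vertices form a
clique. If each $P_j$ is safe or has length at least $\ell_j$, then $G$
contains $H$ as a subgraph.
\end{lemma}
\begin{proof}
A path $P_j$ of length less than $\ell_j$ ends in a free vertex. We extend
these paths one after the other by paths of length $L$, each time avoiding
all other vertices used so far. Then we shorten the $j$-th path to length
$\ell_j$, for every $j$.
\qed \end{proof}

The proof of the next lemma is the usual argument for the star-comb
lemma~\cite[Section 8.2]{Diestel}.

\begin{lemma}\label{lem:fan}
Let $G$ be a graph.
\begin{enumerate}
\item For every finite set $X$ and every ray $R$ there is a tail $R'$ of
$R$ such that every path from $X$ to $R'$ that avoids $F$ has length at
least $L$.
\item A component of $G-F$ that contains no ray has finitely many
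neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{fan} from a vertex $u$ to a set $Y$ is an infinite family of paths
of positive length that start at $u$, end in $Y$, and are disjoint apart
from $u$. We first show that $u$ is free if it has a fan to $F$ or to a
ray $R$. Let $Z\subseteq V\setminus\{u\}$ be finite. In the first case,
choose a path of the fan that avoids $Z$. Its last vertex is free, so we
can extend it by $L$ edges while avoiding $Z$. In the second case, choose
a tail $R''$ of $R$ that avoids $Z\cup\{u\}$, and a path of the fan that
avoids $Z$ and ends on $R''$. Follow this path to its first vertex on
$R''$, and continue along $R''$. In both cases the first $L$ edges form
the required path.

Suppose that the first statement fails. Then for some $x\in X\setminus F$
infinitely many vertices of $R$ have distance less than $L$ from $x$ in
$G-F$. Take the paths from $x$ to these vertices in a breadth-first
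spanning tree, rooted at $x$, of the component of $x$ in $G-F$. Their
union is an infinite tree of finite height, so it has a vertex $u$ of
infinite degree. Then $u\notin F$ has a fan to $R$, a contradiction.

Now let $D$ be a component of $G-F$ with no ray and with infinitely many
neighbours. These neighbours lie in $F$. Take a rooted spanning tree of
$D$, and add each neighbour of $D$ as a leaf. The paths from the root to
these leaves form an infinite tree without a ray. By K\"onig's lemma it
has a vertex $u$ of infinite degree. Then $u\in D$ has a fan to $F$, which
is again a contradiction.
\qed \end{proof}

\subsection{Obstructions}

\begin{definition}\label{def:obstruction}
An \emph{obstruction} at a vertex $v$ consists of some $H\in\cH$, an
enumeration $\ell_1,\dots,\ell_n$ of its hair lengths, and disjoint paths
$P_1,\dots,P_n$ such that
\begin{itemize}
\item the first vertices of the paths form a clique, called the
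\emph{ball} of the obstruction;
\item $P_1$ ends at $v$ and has length less than $\ell_1$;
\item $P_j$ has length $\ell_j$ for all $j\geq 2$.
\end{itemize}
If there is an obstruction at $v$, then $v$ is \emph{obstructed}.
\end{definition}

By Lemma~\ref{lem:complete}, an obstructed vertex of an admissible graph
is not free. For existentially complete graphs there is a converse.

\begin{lemma}\label{lem:obstructed}
Suppose that no member of $\cH$ is a path, and let $\Gamma$ be
existentially complete. Then every vertex of $\Gamma$ is isolated, free,
or obstructed.
\end{lemma}
\begin{proof}
Let $v$ be neither isolated nor free. Obtain $\Gamma'$ from $\Gamma$ by
attaching infinitely many new paths of length $L$ at $v$, disjoint apart
from $v$. The existence of a path of length $L$ that starts at $v$ and
avoids a given finite set is an existential statement. Since $v$ is not
free in $\Gamma$, the graph $\Gamma'$ is not admissible.

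Folding the new paths onto an edge at $v$ gives a homomorphism from
$\Gamma'$ to $\Gamma$. So no member of $\cN$ maps to $\Gamma'$, and
$\Gamma'$ contains a copy of some $H\in\cH$. As $H$ is not a path, its
ball has at least three vertices. No new vertex lies in a triangle, so the
ball of the copy lies in $\Gamma$. Some hair leaves $\Gamma$, and it can
only do so at $v$. The other hairs avoid $v$ and stay in $\Gamma$. Cutting
the former hair at $v$ yields an obstruction at $v$.
\qed \end{proof}

We say that a finite set $T\subseteq B$ \emph{escapes into} $B$ if $G[B]$
has $|T|$ disjoint safe paths, one starting at each vertex of $T$.

\begin{lemma}\label{lem:turn}
Let $(A,B)$ be a separation of an admissible graph whose separator $T$
escapes into $B$. Then no obstruction at a vertex of $T$ has its ball
contained in $A$.
\end{lemma}
\begin{proof}
Suppose that $P_1,\dots,P_n$ is such an obstruction. The paths $P_j$ that
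avoid $T$ lie in $A\setminus B$, and we keep them. Every other path, in
particular $P_1$, is cut at its first vertex in $T$ and continued by the
safe path in $G[B]$ that starts there. The part before this vertex lies in
$A\setminus B$. So we obtain disjoint paths, and the modified ones are
safe. By Lemma~\ref{lem:complete} the graph contains a member of $\cH$.
\qed \end{proof}

\section{Rays of obstructed vertices}
\label{sect:rays}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:ray}
If $\Gamma$ is existentially complete, then every ray in $\Gamma$ contains
a free vertex.
\end{theorem}

If some member of $\cH$ is a path, then $\Gamma$ has no ray. So we assume
that this is not the case, and Lemma~\ref{lem:obstructed} applies. Until
the theorem is proved, we suppose for contradiction that $R$ is a ray in
$\Gamma-F$. We will find a separation whose separator meets $R$ and
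escapes into both sides. By Lemma~\ref{lem:turn}, this leaves no room for
the ball of an obstruction.

\subsection{Tight separations}

\begin{definition}
A separation $(A,B)$ of $\Gamma$ is an \emph{$R$-separation} if $B$
contains $F$ and a tail of $R$. It is \emph{tight} if, in addition, no
$R$-separation above it has smaller order.
\end{definition}

\begin{lemma}\label{lem:escape}
If $(A,B)$ is tight, then its separator $T$ escapes into $B$.
\end{lemma}
\begin{proof}
Choose a tail $R'\subseteq B$ of $R$ as in Lemma~\ref{lem:fan} for $X=T$,
and let $E:=F\cup R'$. By Lemma~\ref{lem:push} and tightness, no set of
fewer than $|T|$ vertices meets all $T$--$E$ paths in $\Gamma[B]$. Hence
there are $|T|$ disjoint such paths. Each of them ends in $F$, or else
avoids $F$ and ends on $R'$. In both cases it is safe.
\qed \end{proof}

We say that a set $Q\subseteq A$ is \emph{linked in $A$ to} a finite set
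$Y$ if $\Gamma[A]$ has $|Y|$ disjoint paths that start in $Q$, one ending
at each vertex of $Y$.

\begin{lemma}\label{lem:tighten}
Let $(A,B)$ be an $R$-separation, and let $(A^*,B^*)$ have minimum order
among the $R$-separations above it. Let $T$ and $T^*$ be their separators.
Then the following hold.
\begin{enumerate}
\item $(A^*,B^*)$ is tight.
\item There are $|T^*|$ disjoint $T$--$T^*$ paths in $\Gamma[B\cap A^*]$.
\item If $Q$ is linked in $A$ to $T\cup U$, where
$U\subseteq A\setminus B$, then $Q$ is linked in $A^*$ to $T^*\cup U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is immediate. If the second fails, then a set
$S\subseteq B\cap A^*$ with $|S|<|T^*|$ meets all $T$--$T^*$ paths in
$\Gamma[B\cap A^*]$. Every $T$--$B^*$ path in $\Gamma[B]$ is such a path,
because it starts in $A^*$. Lemma~\ref{lem:push} with $E=B^*$ now gives an
$R$-separation above $(A,B)$ of order $|S|$, contrary to minimality.

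For the third statement, take disjoint paths in $\Gamma[A]$ from $Q$ to
$T\cup U$. Every vertex of $T$ is the last vertex of one of them, so all
their other vertices lie in $A\setminus B$. Keep the paths that end in
$U$. Precede each path from the second statement by the path that ends at
its first vertex. The resulting paths are disjoint and lie in $A^*$.
\qed \end{proof}

Next we enclose an obstructed vertex by a tight separation.

\begin{lemma}\label{lem:pocket}
Let $Q$ be the ball of an obstruction at $v$. Then there is a tight
separation $(A,B)$ such that $Q\subseteq A$, $v\in A\setminus B$, and $Q$
is linked in $A$ to $(A\cap B)\cup\{v\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tighten} it suffices to find an $R$-separation with
these properties. Let $H$ and $\ell_1,\dots,\ell_n$ be as in
Definition~\ref{def:obstruction}, and let $q_j$ be the first vertex of the
$j$-th path of the obstruction. Choose a tail $R'$ of $R$ as in
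Lemma~\ref{lem:fan} for $X=Q$, and let $E:=F\cup R'$. A path that starts
in $Q$ and meets $E$ exactly in its last vertex is safe.

Consider all systems of disjoint paths $P_1,\dots,P_n$ such that $P_j$
starts at $q_j$, the path $P_1$ ends at $v$, and every $P_j$ with
$j\geq2$ has length $\ell_j$ or meets $E$. The obstruction is one such
system. Choose a system for which
$$J:=\{j \mid P_j \text{ meets } E\}$$
has maximum size. We have $1\notin J$, since otherwise we could cut each
$P_j$ with $j\in J$ at its first vertex in $E$ and obtain a copy of $H$
from Lemma~\ref{lem:complete}. So we may assume that each $P_j$ with
$j\in J$ meets $E$ only in its last vertex.

Let $W$ be the union of the paths $P_j$ with $j\notin J$. Then $v\in W$
and $W\cap E=\emptyset$. Obtain $\Gamma/W$ from $\Gamma$ by identifying
all of $W$ to a single vertex $w$, and put
$X:=\{w\}\cup\{q_j\mid j\in J\}$.

We claim that $\Gamma/W$ does not have $|J|+1$ disjoint $X$--$E$ paths.
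Suppose that it has; then one of them starts at each vertex of $X$. Those
that start at the vertices $q_j$, $j\in J$, are paths of $\Gamma$ that
avoid $W$, and we use them in place of the old paths $P_j$. The one that
starts at $w$ gives a path of $\Gamma$ that starts at a vertex $x$ of some
$P_i$ with $i\notin J$ and has no other vertex in $W$. We replace the part
of $P_i$ after $x$ by this path. The new paths are disjoint, and those
with index in $J\cup\{i\}$ meet $E$. If $i=1$, we obtain a copy of $H$ as
before. If $i\neq1$, we contradict the maximality of $J$. This proves the
claim.

By Menger's theorem, a set $S$ of at most $|J|$ vertices meets all
$X$--$E$ paths in $\Gamma/W$. The paths $P_j$ with $j\in J$ are disjoint
$X$--$E$ paths, so $S$ consists of exactly one vertex from each of them.
In particular $w\notin S$. Thus $S$ is a set of vertices of $\Gamma$ that
avoids $W$ and meets every $(W\cup Q)$--$E$ path in $\Gamma$. Applying
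Lemma~\ref{lem:push} to the separation $(W\cup Q,V)$, we obtain an
$R$-separation $(A,B)$ with separator $S$ and $W\cup Q\subseteq A$. Since
$v\notin S$, we have $v\in A\setminus B$. The path $P_1$ and the initial
segments up to $S$ of the paths $P_j$, $j\in J$, link $Q$ in $A$ to
$S\cup\{v\}$.
\qed \end{proof}

\subsection{Anchored separations}

\begin{definition}
A tight separation $(A,B)$ is \emph{anchored} if some clique
$Q\subseteq A$ with $|Q|\leq L$ is linked in $A$ to $A\cap B$.
\end{definition}

An anchored separation has order at most $L$. The separations provided by
Lemma~\ref{lem:pocket} are anchored. The following lemma shows that we can
move an anchored separation past any vertex of its separator that is not
free.

\begin{lemma}\label{lem:grow}
Let $(A,B)$ be anchored with separator $T$, and let $v\in T\setminus F$.
Then there is an anchored separation $(A^*,B^*)$ above $(A,B)$ with
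$v\notin B^*$.
\end{lemma}
\begin{proof}
Let $Q\subseteq A$ be a clique that is linked in $A$ to $T$, and let
$\mathcal P$ be a family of paths witnessing this. By
Lemma~\ref{lem:escape}, $T$ escapes into $B$. A safe path that starts at
$v\notin F$ has positive length, so $v$ is not isolated. By
Lemma~\ref{lem:obstructed} there is an obstruction at $v$. Its ball $Q'$
is not contained in $A$, by Lemma~\ref{lem:turn}, and therefore
$Q'\subseteq B$.

Lemma~\ref{lem:pocket} gives a tight separation $(A',B')$, with separator
$T'$, such that $v\in A'\setminus B'$ and $Q'$ is linked in $A'$ to
$T'\cup\{v\}$. Let $\mathcal P'$ be a family of paths witnessing this.
The paths of $\mathcal P'$ that end in $(T'\cap A)\cup\{v\}$ run from $B$
to $A$ inside $A'$, so each of them meets $T\cap A'$. Since $v\notin T'$,
it follows that
\begin{equation}\label{eq:one}
|T'\cap A|+1\;\leq\;|T\cap A'|\;.
\end{equation}

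Suppose that $Q\subseteq B'$. Then the paths of $\mathcal P$ that end in
$T\cap A'$ run from $B'$ to $A'$ inside $A$, and each of them meets
$T'\cap A$. This gives $|T\cap A'|\leq|T'\cap A|$, contrary
to~(\ref{eq:one}). As $Q$ is a clique, we conclude that $Q\subseteq A'$.
Now the paths of $\mathcal P$ that end in $T\cap B'$ run from $A'$ to $B'$
inside $A$, and hence
\begin{equation}\label{eq:two}
|T\cap B'|\;\leq\;|T'\cap A|\;.
\end{equation}

Let $(A^*,B^*):=(A\cup A',B\cap B')$. This is an $R$-separation above both
$(A,B)$ and $(A',B')$, and $v\notin B^*$. Its separator is
$$(T\cap B')\cup(T'\cap B)\;=\;(T\cap B')\cup(T'\setminus A)\;,$$
which by~(\ref{eq:two}) has at most $|T'|$ elements. Since $(A',B')$ is
tight, $(A^*,B^*)$ has minimum order among the $R$-separations above
$(A',B')$. By Lemma~\ref{lem:tighten} it is tight, and $Q'$ is linked in
$A^*$ to its separator. So it is anchored.
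\qed \end{proof}

\subsection{Escaping in both directions}

\begin{proof}[of Theorem~\ref{thm:ray}]
Every vertex of $R$ is obstructed, by Lemma~\ref{lem:obstructed}. So
Lemma~\ref{lem:pocket} provides an anchored separation $(A_0,B_0)$ such
that $A_0$ meets $R$. Suppose that an anchored separation $(A_i,B_i)$ with
separator $T_i$ has been defined. We go through the vertices of
$T_i\setminus F$, and apply Lemma~\ref{lem:grow} to each one that still
lies in the current separator. This yields an anchored separation
$(A_{i+1},B_{i+1})$ above $(A_i,B_i)$ with
\begin{equation}\label{eq:move}
(T_i\setminus F)\cap B_{i+1}=\emptyset\;.
\end{equation}
By tightness the orders of these separations do not decrease, and they are
at most $L$. After discarding finitely many separations and renumbering,
we may assume that all have the same order. Every $A_i$ still meets $R$.

Then $(A_L,B_L)$ has minimum order among the $R$-separations above
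$(A_0,B_0)$. By Lemma~\ref{lem:tighten} there are $|T_L|$ disjoint
$T_0$--$T_L$ paths in $\Gamma[A_L]$. For $0\leq i\leq L$, each of them
runs from $A_i$ to $B_i$ and hence meets $T_i$. By~(\ref{eq:move}), the
sets $T_0\setminus F,\dots,T_L\setminus F$ are pairwise disjoint. So each
of the paths meets $F$ or has length at least $L$. Reverse the paths, and
cut those that meet $F$ at their first free vertex. We obtain disjoint
safe paths, which show that $T_L$ escapes into $A_L$. By
Lemma~\ref{lem:escape}, $T_L$ also escapes into $B_L$.

The ray $R$ meets $A_L$ and $B_L$, so it contains a vertex $v\in T_L$. The
ball of an obstruction at $v$ is contained in $A_L$ or in $B_L$.
Lemma~\ref{lem:turn}, applied to $(A_L,B_L)$ and to $(B_L,A_L)$, excludes
both possibilities.
\qed \end{proof}

Theorem~\ref{thm:ray} has a consequence that does not mention existential
completeness.

\begin{corollary}\label{cor:finite}
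There is a number $N$, depending only on $\cH$ and $\cN$, such that no
admissible graph has a path consisting of $N$ obstructed vertices.
\end{corollary}
\begin{proof}
Admissibility and being obstructed are first-order properties. If there is
no such $N$, then by compactness some countable admissible graph has a ray
of obstructed vertices. In an existentially complete extension these
vertices are still obstructed, and hence not free. This contradicts
Theorem~\ref{thm:ray}.
\qed \end{proof}

\section{Universal graphs for hairy balls}
\label{sect:universal}

\subsection{Profiles}
Let $\Gamma$ be existentially complete, and let $Z$ be a finite set of
vertices. For a component $C$ of $\Gamma-Z$ we record the facts about $Z$
that a hair can use. The \emph{profile} of $C$ consists of
\begin{itemize}
\item all pairs $(a,j)$ with $a\in Z$ and $1\leq j\leq L$ such that some
path of length $j$ starts at $a$ and has all its other vertices in $C$;
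\item all triples $(a,b,j)$ with $a,b\in Z$ and $2\leq j\leq L$ such that
some path of length $j$ from $a$ to $b$ has all its inner vertices in $C$.
\end{itemize}
Profiles play the role of the derived facts of a canonical Datalog
program~\cite{BD}. For fixed $Z$ there are only finitely many of them.
Counting types of components in this way is also familiar from the study
of graphs without long paths; compare~\cite{KMP,CSS}.

\begin{lemma}\label{lem:profile}
Every finite set $X$ of vertices of $\Gamma$ is contained in a finite set
$Z$ with the following property: if a component of $\Gamma-Z$ has a
neighbour in $Z\setminus F$, then infinitely many components of $\Gamma-Z$
have the same profile.
\end{lemma}
\begin{proof}
Let $D$ be the union of the finitely many components of $\Gamma-F$ that
meet $X$. By Theorem~\ref{thm:ray} there is no ray in $D$, and by
Lemma~\ref{lem:fan} the set $D$ has finitely many neighbours. Let $Z_0$
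consist of $X$ and these neighbours.

We define finite sets $Z_0\subseteq Z_1\subseteq\cdots$, all contained in
$Z_0\cup D$. The components of $\Gamma[D\setminus Z_i]$ are the
\emph{pieces} at stage $i$. They are components of $\Gamma-Z_i$. Since
$Z_i\setminus F\subseteq D$, every component of $\Gamma-Z_i$ with a
neighbour in $Z_i\setminus F$ is a piece. Call a piece \emph{rare} if only
finitely many pieces at the same stage have its profile. At each stage
there are finitely many rare pieces. We obtain $Z_{i+1}$ from $Z_i$ by
adding one vertex $v(C)$ from every rare piece $C$.

A piece that is not rare at stage $i$ is still a piece at stage $i+1$. Its
profile is unchanged, because the added vertices lie in other pieces and
are not adjacent to it. So it is again not rare. Consequently, a rare
piece $C'$ at stage $i+1$ is a component of $C-\{v(C)\}$ for a unique rare
piece $C$ at stage $i$, which we call its \emph{parent}. Since $C$ is
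connected, we can choose $v(C')$ adjacent to $v(C)$, and we always do so.

Suppose that there are rare pieces at every stage. By K\"onig's lemma
there is a sequence $C_0,C_1,\dots$ of rare pieces in which $C_i$ is the
parent of $C_{i+1}$. The vertices $v(C_0),v(C_1),\dots$ are distinct and
form a ray in $D$, which is impossible. Hence at some stage $i$ no piece
is rare, and $Z:=Z_i$ has the required property.
\qed \end{proof}

\subsection{Local finiteness}
Let $\Gamma^Z$ be the union of countably infinitely many copies of
$\Gamma$ that share $Z$ and are otherwise disjoint, with no further edges.
Each copy is an induced subgraph of $\Gamma^Z$. As in~\cite{CSS}, we use
this free amalgam to bound the algebraic closure.

\begin{lemma}\label{lem:amalgam}
If $Z$ has the property from Lemma~\ref{lem:profile}, then $\Gamma^Z$ is
admissible.
\end{lemma}
\begin{proof}
The natural projection from $\Gamma^Z$ to $\Gamma$ is a homomorphism, so
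no member of $\cN$ maps to $\Gamma^Z$. Suppose that $\Gamma^Z$ has a
subgraph $H'$ isomorphic to some $H\in\cH$. The ball of $H'$ is a clique
and therefore lies in one of the copies, which we identify with $\Gamma$.
Cut each hair of $H'$ that meets $Z\cap F$ at its first vertex in this
set, and let $P_1,\dots,P_n$ be the resulting paths.

An \emph{excursion} is a maximal subpath of some $P_j$ that lies outside
$\Gamma$. It is preceded on $P_j$ by a vertex $a\in Z$, and $a\notin F$
because $a$ is not the last vertex of $P_j$. It is either followed by a
vertex $b\in Z$, or it contains the last vertex of $P_j$. The excursion
lies in a single copy of $\Gamma$, so it projects injectively into a
component $C$ of $\Gamma-Z$, and $a$ is a neighbour of $C$. If the
excursion has $m$ vertices, then the profile of $C$ contains $(a,b,m+1)$
in the first case and $(a,m)$ in the second.

Infinitely many components of $\Gamma-Z$ have this profile. We can
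therefore assign to the finitely many excursions pairwise distinct
components of $\Gamma-Z$ that have the respective profiles and contain no
vertex of $H'$. Replace each excursion by a path with the same number of
vertices through its component, as provided by the profile. We obtain
disjoint paths in $\Gamma$ with the same first vertices. Each of them has
the length of the corresponding hair or ends in $F$. By
Lemma~\ref{lem:complete}, $\Gamma$ contains $H$, a contradiction.
\qed \end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\Gamma$ be existentially complete, let $X$ be finite, and choose
$Z\supseteq X$ by Lemma~\ref{lem:profile}. We show that
$\acl(X)\subseteq Z$. Suppose that a vertex $u\notin Z$ satisfies an
existential formula $\phi(x)$ with parameters from $X$. All the infinitely
many copies of $u$ satisfy $\phi$ in $\Gamma^Z$, and $\Gamma^Z$ is
admissible by Lemma~\ref{lem:amalgam}. For every $m$, the statement that
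$\phi$ has $m$ distinct solutions is existential, and so it holds in
$\Gamma$. Thus $\phi$ defines an infinite set in $\Gamma$, and
$u\notin\acl(X)$.

Hence algebraic closure is locally finite, and Theorem~\ref{thm:css}
provides the $\omega$-categorical universal graph.
\qed \end{proof}

For $\cH=\{H\}$ and $\cN=\emptyset$, this answers both questions of the
Hairy Ball Problem. Together with the known negative results we obtain a
classification.

\begin{corollary}\label{cor:class}
Let $C$ be obtained from a finite 2-connected graph $K$ by attaching at
most one path to each vertex. Then the following are equivalent.
\begin{enumerate}
\item $K$ is complete.
\item There is an $\omega$-categorical universal $C$-free graph.
\item There is a weakly universal $C$-free graph.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} shows that 1 implies 2, and 2 trivially implies 3.
Assume 3. Repeatedly deleting the vertices of degree one turns $C$ into
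$K$. By the second part of Theorem~\ref{thm:negative} there is a weakly
universal $K$-free graph, and by the first part $K$ is complete.
\qed \end{proof}

\subsection{Discussion}
The universal graphs of Theorem~\ref{thm:main} supply templates for the
framework of~\cite{BD}. If $\Gamma$ is such a graph, then its expansion by
the relation $\neq$ is $\omega$-categorical as well. The problem
$\Csp(\Gamma,\neq)$ asks whether a given finite graph has a homomorphism
to some admissible graph that keeps prescribed pairs of vertices apart.

Our proof uses two features of hairy balls. The ball lies on one side of
every separation, and a hair can be continued along any sufficiently long
path, traversed in either direction. The second feature is lost when a
hair carries a further complete block with at least three vertices. So the
argument does not decide which longer chains of blocks admit universal
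graphs, and it does not complete the classification for a single forbidden
graph. It also gives no explicit value for the number $N$ in
Corollary~\ref{cor:finite}, or for the size of the algebraic closure of a
vertex.

\end{document}
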